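\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{qn}[Thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\BR}{\operatorname{BR}}
\DeclareMathOperator{\ann}{\mathbf{r}}
\newenvironment{romlist}{\begin{enumerate}[leftmargin=10mm,itemsep=1mm,label=\textup{(\roman*)}]}{\end{enumerate}}

\begin{document}

\title[Coherency, Rees matrix monoids and Bruck--Reilly extensions]{Coherency for Rees matrix monoids and Bruck--Reilly extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Right coherency of a monoid means that finite presentability of its right acts passes to finitely generated subacts. Dandan, Gould, Hartmann, Ru\v{s}kuc and Zenab proved that a Brandt monoid over $M$ is right coherent exactly when $M$ is, and asked about Rees matrix monoids and Bruck--Reilly extensions. We characterise the right coherent Rees matrix monoids, with or without zero, in two settings: over any monoid when each row of the sandwich matrix has a right invertible entry, and for any sandwich matrix when the monoid is weakly right noetherian. In particular, every completely $0$-simple semigroup with an identity adjoined is right coherent. We also prove that $\BR(M,\theta)$ is right coherent exactly when $M$ is, provided that $\theta$ takes right invertible values, and that this proviso cannot be dropped.
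\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A monoid can be studied through the sets on which it acts, much as a ring is studied through its modules. Finiteness conditions on the monoid then appear as closure properties of its acts. Call an act \emph{coherent} if all its finitely generated subacts are finitely presented, and call a monoid $S$ \emph{right coherent} if all finitely presented right $S$-acts are coherent. This notion has its roots in model theory \cite{Wheeler}. Finite monoids, groups and free commutative monoids are right coherent \cite{Gould}, and so are free monoids \cite{GHR}. Full transformation monoids and partition monoids on infinite sets are not \cite{BGR}, and further obstructions are given in \cite{GJ}.

The effect of standard constructions on right coherency was examined by Dandan, Gould, Hartmann, Ru\v{s}kuc and Zenab \cite{DGHRZ}. They proved that a Brandt monoid $\mathcal{B}(M;I)^1$ is right coherent if and only if $M$ is \cite[Corollary 4.10, Theorem 5.1]{DGHRZ}. They also proved that a regular monoid is right coherent if it is \emph{weakly right noetherian}, that is, if its right ideals are finitely generated. For Rees matrix monoids without zero and for Bruck--Reilly extensions they established right coherency over groups. They left open the case of Rees matrix monoids with zero over groups, and asked whether any of these three constructions preserves right coherency in general \cite[Question 5.7]{DGHRZ}. Later work on constructions \cite{DGM,YG} has concentrated on \emph{weak right coherency}, which asks only that $S$ be coherent as an act over itself. To our knowledge those questions have remained open.

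We answer them here. An infinite null semigroup already shows that some condition on the sandwich matrix is needed, so the real task is to find the right condition. After the preliminaries of Section~\ref{sec:prelim}, we show in Section~\ref{sec:noeth} that regularity can be replaced by a necessary condition in the noetherian result quoted above:
\begin{itemize}[leftmargin=7mm]
\item A weakly right noetherian monoid is right coherent if and only if the right annihilator congruence of each of its elements is finitely generated (Corollary~\ref{cor:wrn}).
\end{itemize}

Now let $T$ be a Rees matrix semigroup, with or without zero, over a monoid $M$, with $\Lambda\times I$ sandwich matrix $P$. Section~\ref{sec:acts} relates acts over $T^1$ to acts over $M$. In Section~\ref{sec:rows} we assume that each row of $P$ has a right invertible entry, as happens for Brandt semigroups and for completely $0$-simple semigroups. There is then a least right congruence $\kappa_{\lambda\mu}$ modulo which row $\lambda$ is a left multiple of row $\mu$, and these congruences govern the problem:
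\begin{itemize}[leftmargin=7mm,itemsep=1mm]
\item $T^1$ is right coherent if and only if $M$ (or $M^0$, in the case with zero) satisfies a form of right coherency relative to the $\kappa_{\lambda\mu}$ (Theorem~\ref{thm:main}).
\item If each $\kappa_{\lambda\mu}$ is finitely generated, or only \emph{almost finitely generated} in the sense of Definition~\ref{def:almost}, then $T^1$ is right coherent if and only if $M$ is (Theorem~\ref{thm:almost}).
\end{itemize}
The second statement contains the theorem on Brandt monoids, and it settles the completely $0$-simple case. In Section~\ref{sec:arb} we drop all assumptions on $P$:
\begin{itemize}[leftmargin=7mm]
\item If $M$ is weakly right noetherian, then $T^1$ is right coherent if and only if $M$ is right coherent and either $I$ and $T\setminus T^2$ are finite, or every row has a right invertible entry and every $\kappa_{\lambda\mu}$ is almost finitely generated (Theorem~\ref{thm:arb}).
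\end{itemize}
It follows that right coherency can be lost even when $M$ is a commutative inverse monoid with two idempotents and all entries of $P$ are units (Example~\ref{ex:rees}).

Section~\ref{sec:br} treats Bruck--Reilly extensions. Its theorem covers the classical setting, in which $\theta$ maps into the group of units:
\begin{itemize}[leftmargin=7mm]
\item If $M\theta$ consists of right invertible elements, then $\BR(M,\theta)$ is right coherent if and only if $M$ is (Theorem~\ref{thm:br}). For general $\theta$ this is false (Example~\ref{ex:br}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

For background see \cite{Howie,KKM}. All acts are right acts and may be empty, and maps are written on the right. If $A$ is an $S$-act and $H\subseteq A\times A$, then $\langle H\rangle$ or $\langle H\rangle_A$ denotes the congruence generated by $H$. It is the equivalence relation generated by the pairs $(us,vs)$ with $(u,v)\in H$ and $s\in S$. An act is \emph{finitely presented} if it is a quotient of a finitely generated free act by a finitely generated congruence; this does not depend on the finite generating set chosen. For $a\in A$ put $\ann(a)=\{(s,t)\in S\times S:as=at\}$, so that $aS\cong S/\ann(a)$. Following \cite{DGM}, we call $S$ \emph{finitely right equated} if $\ann(a)$ is finitely generated for all $a\in S$.

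The following facts are standard.

\begin{Lem}\label{lem:basic}
Let $A$ be an act with a congruence $\rho$ and subacts $C,D$.
\begin{romlist}
\item If $A$ is finitely generated and $A/\rho$ is finitely presented, then $\rho$ is finitely generated. If $A$ is finitely presented and $\rho$ is finitely generated, then $A/\rho$ is finitely presented.
\item If $H\subseteq C\times C$, then the natural map $C/\langle H\rangle_C\to A/\langle H\rangle_A$ is injective.
\item If $C$ and $D$ are finitely presented, then $C\cup D$ is finitely presented if and only if $C\cap D$ is finitely generated.
\item If $A\setminus C$ is finite and the restriction of $\rho$ to $C$ is finitely generated, then $\rho$ is finitely generated.
\end{romlist}
\end{Lem}

\begin{proof}
For (i), write $A$ as a quotient of a finitely generated free act. For (ii), note that all pairs $(us,vs)$ with $(u,v)\in H$ lie in $C\times C$. For (iii), the kernel of $C\sqcup D\to C\cup D$ identifies the two copies of $C\cap D$, and it is generated by the pairs of copies of the elements of $Z\subseteq C\cap D$ exactly when $Z$ generates $C\cap D$; now use (i). For (iv), add at most one pair for each element of $A\setminus C$.
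\end{proof}

\begin{Thm}[{\cite[Corollaries 3.3 and 3.4]{Gould}}]\label{thm:gould}
A monoid $S$ is right coherent if and only if, for every finitely generated right congruence $\rho$ and all $a,b\in S$, both $\ann(a\rho)$ and $(a\rho)S\cap(b\rho)S$ are finitely generated. It is weakly right coherent if and only if this holds when $\rho$ is equality.
\end{Thm}

In view of Lemma~\ref{lem:basic}(i),(iii), \emph{$S$ is right coherent as soon as $S/\rho$ is coherent for every finitely generated right congruence $\rho$}. This is the test we shall use, often together with the next observation.

\begin{Lem}\label{lem:restrict}
Let $\rho=\langle H\rangle$ be a congruence on an $S$-act $A$, and let $K$ be a subact which is a union of $\rho$-classes. Then the restriction of $\rho$ to $K$ is the equivalence relation generated by the pairs $(us,vs)$ with $(u,v)\in H$, $s\in S$ and $us\in K$.
\end{Lem}

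\begin{proof}
Two $\rho$-related elements of $K$ are joined by a chain of pairs $(us,vs)$ and their reverses. This chain lies in a single $\rho$-class, and hence in $K$.
\end{proof}

Let $M$ be a monoid, let $M^0$ be $M$ with a new zero adjoined, and let $I,\Lambda$ be non-empty sets. Given a $\Lambda\times I$ matrix $P=(p_{\lambda i})$ over $M$, the \emph{Rees matrix semigroup} $\mathcal{M}(M;I,\Lambda;P)$ is $I\times M\times\Lambda$ with the product
\[
(i,a,\lambda)(j,b,\mu)=(i,ap_{\lambda j}b,\mu).
\]
If $P$ has entries in $M^0$, the same formula on $I\times M^0\times\Lambda$, with all triples $(i,0,\lambda)$ identified to one element $0$, defines $\mathcal{M}^0(M;I,\Lambda;P)$. An identity matrix gives the Brandt semigroup $\mathcal{B}(M;I)$. For a monoid endomorphism $\theta$ of $M$, the \emph{Bruck--Reilly extension} $\BR(M,\theta)$ is $\N_0\times M\times\N_0$ with the product
\[
(i,m,j)(k,n,l)=\bigl(i-j+t,(m\theta^{t-j})(n\theta^{t-k}),l-k+t\bigr),\qquad t=\max\{j,k\}.
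\]

\begin{Prop}[{\cite[Proposition 4.3, Corollaries 5.6 and 4.11]{DGHRZ}}]\label{prop:known}
Adjoining a new identity or a new zero to a monoid does not affect whether it is right coherent. If $\BR(M,\theta)$ is right coherent, then so is $M$.
\end{Prop}

\section{Weakly right noetherian monoids}\label{sec:noeth}

For a right ideal $K$ of $S$, a right congruence $\rho$ and $x\in S$, we use two right ideals from \cite[Section 3]{DGHRZ}: the union $K\rho$ of the $\rho$-classes meeting $K$, and $(K,x)=\{s\in S:xs\in K\}$.

\begin{Thm}\label{thm:noeth}
Let $S$ be weakly right coherent. Suppose that $(aS)\rho$ and $(aS,x)$ are finitely generated for all $a,x\in S$ and all finitely generated right congruences $\rho$. Then $S$ is right coherent.
\end{Thm}

\begin{proof}
Let $\rho=\langle H\rangle$ with $H$ finite, let $C$ be a finitely generated subact of $S/\rho$, and let $K$ be its preimage in $S$. Then $K$ is a finite union of right ideals $(aS)\rho$. So it is finitely generated, and therefore finitely presented. For $u\in S$, the right ideal $(K,u)$ is a finite union of right ideals $(cS,u)$, and so it has a finite generating set $Z_u$. By Lemma~\ref{lem:restrict}, the restriction of $\rho$ to $K$ is generated, as a congruence, by the finitely many pairs $(uz,vz)$ with $(u,v)\in H$ and $z\in Z_u$. Hence $C=K/\rho$ is finitely presented.
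\end{proof}

This contains \cite[Theorem 3.2]{DGHRZ}, where $S$ is regular and all $(aS)\rho\cap(bS)\rho$ and $(aS,x)\cap(bS,y)$ are finitely generated. Indeed, if $a=aba$ then $\ann(a)=\langle(1,ba)\rangle$, so those hypotheses imply weak right coherency by Theorem~\ref{thm:gould}. Theorems~\ref{thm:gould} and~\ref{thm:noeth} also give:

\begin{Cor}\label{cor:wrn}
A weakly right noetherian monoid is right coherent if and only if it is finitely right equated.
\end{Cor}

\section{Acts over Rees matrix monoids}\label{sec:acts}

The following notation is fixed until the end of Section~\ref{sec:arb}. Either $T=\mathcal{M}(M;I,\Lambda;P)$ and $N=M$, or $T=\mathcal{M}^0(M;I,\Lambda;P)$ and $N=M^0$; we call the latter the \emph{case with zero}. We let $S=T^1$ be $T$ with a new identity adjoined. By Proposition~\ref{prop:known}, $N$ is right coherent if and only if $M$ is.

For an $N$-act $B$, let $B[\Lambda]$ be the set $B\times\Lambda$, where in the case with zero we identify $(b0,\lambda)$ with $(b0,\mu)$ for all $b,\lambda,\mu$. This is an $S$-act under
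\[
(b,\lambda)(i,m,\mu)=(bp_{\lambda i}m,\mu).
\]
A morphism $B\to B'$ induces a morphism $B[\Lambda]\to B'[\Lambda]$, and injectivity and surjectivity are preserved. For a congruence $\sigma$ on $B$, let $\sigma[\Lambda]$ be the kernel of $B[\Lambda]\to(B/\sigma)[\Lambda]$. It is the equivalence relation generated by the pairs $((b,\lambda),(c,\lambda))$ with $b\,\sigma\,c$, and it contains a pair $((b,\lambda),(c,\lambda))$ only if $b\,\sigma\,c$.

The act $V=N[\Lambda]$ is isomorphic to each of the right ideals
\[
R_i=\{(i,m,\lambda):m\in N,\ \lambda\in\Lambda\}\qquad(i\in I).
\]
If $G$ is a free $N$-act of finite rank, then $G[\Lambda]$ is a finite disjoint union of copies of $V$.

Say that an $S$-act $W$ \emph{lies over} $B$ if it contains $B[\Lambda]$ as a subact with finite complement, and for each $w\in W$ there are elements $w_i\in B$ $(i\in I)$ such that
\[
w(i,m,\mu)=(w_im,\mu)\qquad(m\in N,\ \mu\in\Lambda).
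\]
Thus $B[\Lambda]$ lies over $B$, with $(b,\lambda)_i=bp_{\lambda i}$. For a second example, let $G_0$ be the $N$-act with generators $x_i$ $(i\in I)$, subject to $x_i0=x_j0$ in the case with zero and to no relations otherwise. Identifying $(i,m,\lambda)$ with $(x_im,\lambda)$ gives $T=G_0[\Lambda]$, and $S$ lies over $G_0$ with $1_i=x_i$.

The next lemma extends the passage from Brandt monoids to $M$-acts in \cite[Lemma 5.3]{DGHRZ}.

\begin{Lem}\label{lem:key}
Let $W$ lie over $B$, let $H\subseteq W\times W$, and put
\[
H^\sharp=\{(v_i,w_i):(v,w)\in H,\ i\in I\}.
\]
Then $\langle H\rangle$ is the equivalence relation on $W$ generated by $H\cup\langle H^\sharp\rangle[\Lambda]$.
\end{Lem}

\begin{proof}
As an equivalence relation, $\langle H\rangle$ is generated by $H$ and the pairs $(vt,wt)$ with $(v,w)\in H$ and $t\in T$. The latter are the pairs $((v_im,\mu),(w_im,\mu))$ for all $i,m,\mu$, and these generate $\langle H^\sharp\rangle[\Lambda]$.
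\end{proof}

\begin{Lem}\label{lem:V}
Suppose that $V$ is finitely generated, and let $B$ be a finitely generated $N$-act. Then $B[\Lambda]$ is finitely generated, and a congruence $\sigma$ on $B$ is finitely generated if and only if $\sigma[\Lambda]$ is. If $V$ is finitely presented, then $B$ is finitely presented if and only if $B[\Lambda]$ is.
\end{Lem}

\begin{proof}
Let $Z$ be a finite generating set of $V$. For $b\in B$ and $v=(n,\lambda)\in V$ write $b\cdot v=(bn,\lambda)$; the map $v\mapsto b\cdot v$ is an $S$-morphism. If $X$ generates $B$, then $X\cdot Z$ generates $B[\Lambda]$. If $\sigma=\langle L\rangle$, then $\sigma[\Lambda]$ is the equivalence relation generated by the pairs $(b\cdot v,c\cdot v)$ with $(b,c)\in L$ and $v\in V$. So the pairs with $v\in Z$ generate it as a congruence.

Conversely, $\sigma[\Lambda]$ is the directed union of the $\sigma'[\Lambda]$ with $\sigma'\subseteq\sigma$ finitely generated. If $\sigma[\Lambda]$ is finitely generated, it equals one of these, and then $\sigma=\sigma'$. For the last assertion write $B=G/\sigma$ with $G$ free of finite rank, and apply Lemma~\ref{lem:basic}(i) to $B[\Lambda]\cong G[\Lambda]/\sigma[\Lambda]$.
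\end{proof}

\begin{Thm}\label{thm:finite}
Suppose that $V$ is finitely generated. If $S$ is right coherent, then so is $M$. If $I$ is finite, the converse also holds.
\end{Thm}

\begin{proof}
Let $S$ be right coherent. Then $V\cong R_i$ is finitely presented. If $D$ is a finitely generated subact of a finitely presented $N$-act $B$, then by Lemma~\ref{lem:V} the act $D[\Lambda]$ is a finitely generated subact of the finitely presented act $B[\Lambda]$. So $D[\Lambda]$ is finitely presented, and hence so is $D$.

Now let $I$ be finite and $N$ right coherent, and let $\rho=\langle H\rangle_S$ with $H$ finite. The act $G_0$ is finitely presented and $H^\sharp$ is finite, so $B=G_0/\langle H^\sharp\rangle$ is finitely presented. By Lemma~\ref{lem:key}, $S/\rho$ is a quotient of the act $W=\{1\}\sqcup B[\Lambda]$, which lies over $B$, by a congruence with only finitely many pairs off the diagonal. Each finitely generated subact of $S/\rho$ is thus a quotient of a finitely generated subact of $W$ by a finitely generated congruence. It therefore suffices to prove that $W$ is coherent.

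Let $Y\subseteq W$ be finite. The free $S$-act on $Y$ is $F=Y\sqcup G[\Lambda]$, where $G$ is a disjoint union of copies of $G_0$ indexed by $Y$. On $G[\Lambda]$, the natural map $F\to YS$ is induced by the morphism $\pi:G\to B$ that sends $x_i$, in the copy indexed by $y$, to $y_i$. The image of $\pi$ is finitely generated, and hence finitely presented. So $\ker\pi$ is finitely generated, and by Lemma~\ref{lem:V} so is $(\ker\pi)[\Lambda]$. By Lemma~\ref{lem:basic}(iv), the kernel of $F\to YS$ is finitely generated.
\end{proof}

\section{Sandwich matrices with right invertible entries}\label{sec:rows}

Throughout this section we assume:
\begin{equation}\tag{R}\label{eq:R}
\text{every row of $P$ contains a right invertible element of $M$.}
\end{equation}
For each $\mu\in\Lambda$ choose $i(\mu)\in I$ and $r_\mu\in M$ with $p_{\mu,i(\mu)}r_\mu=1$. Then $e=(i(\mu),r_\mu,\mu)$ is idempotent, and $(n,\lambda)\mapsto(i(\mu),r_\mu n,\lambda)$ is an isomorphism $V\to eS$. Since $\ann(e)=\langle(1,e)\rangle$, the act $V$ is finitely presented. For $\lambda,\mu\in\Lambda$ put
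\[
m_{\lambda\mu}=p_{\lambda,i(\mu)}r_\mu,\qquad
\kappa_{\lambda\mu}=\bigl\langle\{(p_{\lambda i},\,m_{\lambda\mu}p_{\mu i}):i\in I\}\bigr\rangle_N .
\]

\begin{Lem}\label{lem:rows}
Let $b,c$ be elements of an $N$-act. Then $bp_{\lambda i}=cp_{\mu i}$ for all $i\in I$ if and only if $c=bm_{\lambda\mu}$ and $\kappa_{\lambda\mu}\subseteq\ann(b)$. In that case $bN=cN$.
\end{Lem}

\begin{proof}
If the equations hold, then the one with $i=i(\mu)$, multiplied by $r_\mu$, gives $c=bm_{\lambda\mu}$. Symmetrically $b=cm_{\mu\lambda}$, so $bN=cN$. When $c=bm_{\lambda\mu}$, the equations say precisely that the generators of $\kappa_{\lambda\mu}$ lie in $\ann(b)$.
\end{proof}

Applied to monogenic acts, the lemma shows that $\kappa_{\lambda\mu}$ is the least right congruence modulo which row $\lambda$ is a left multiple of row $\mu$. In particular it does not depend on our choices. For an element $g$ of an $N$-act and a right congruence $\kappa$ on $N$, write $g\kappa^\ast=\{(gu,gv):(u,v)\in\kappa\}$.

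\begin{Def}\label{def:P}
A \emph{marking} of an $N$-act $B$ is a finite set $E\subseteq B\times\Lambda\times\Lambda$ such that $\kappa_{\lambda\mu}\subseteq\ann(b)$ for all $(b,\lambda,\mu)\in E$. For a subact $D$ put $E_D=\{(b,\lambda,\mu)\in E:b\in D\}$.

The act $B$ is \emph{finitely presented modulo $E$} if there are a free act $G$ of finite rank, a surjective morphism $\pi:G\to B$, and preimages $\tilde b$ of the elements $b$ occurring in $E$, such that $\ker\pi$ is generated by a finite set together with the sets $\tilde b\kappa^\ast_{\lambda\mu}$ for $(b,\lambda,\mu)\in E$.

The monoid $N$ is \emph{right $P$-coherent} if, whenever $B$ is finitely presented modulo a marking $E$, each finitely generated subact $D$ of $B$ is finitely presented modulo $E_D$.
\end{Def}

The case $E=\emptyset$ is ordinary right coherency. Our main result is the following.

\begin{Thm}\label{thm:main}
Let $M$ be any monoid, and let $P$ satisfy \eqref{eq:R}. Then $S$ is right coherent if and only if $N$ is right $P$-coherent.
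\end{Thm}

For the proof we attach an $S$-act $[B,E]$ to each marked $N$-act, and take three steps:
\begin{itemize}[leftmargin=7mm,itemsep=1mm]
\item Lemma~\ref{lem:fp} determines when $[B,E]$ is finitely presented.
\item Lemma~\ref{lem:sub} describes its finitely generated subacts.
\item Lemma~\ref{lem:all} shows that every finitely presented act $A$ with $A=AT$ has this form.
\end{itemize}

Let $E$ be a marking of $B$, and let $\gamma_E$ be the equivalence relation on $B[\Lambda]$ generated by the pairs
\begin{equation}\label{eq:glue}
\bigl((b,\lambda),(bm_{\lambda\mu},\mu)\bigr),\qquad(b,\lambda,\mu)\in E.
\end{equation}
By Lemma~\ref{lem:rows}, each such pair $(v,w)$ satisfies $v_i=w_i$ for all $i$, and so $vt=wt$ for all $t\in T$. Hence $\gamma_E$ is a congruence, and we put $[B,E]=B[\Lambda]/\gamma_E$.

\begin{Lem}\label{lem:fp}
Let $B$ be finitely generated. Then $[B,E]$ is finitely presented if and only if $B$ is finitely presented modulo $E$.
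\end{Lem}

\begin{proof}
Take any free act $G$ of finite rank, any surjective morphism $\pi:G\to B$ and any preimages $\tilde b$. Put $\sigma=\ker\pi$ and
\[
H=\bigl\{\bigl((\tilde b,\lambda),(\tilde bm_{\lambda\mu},\mu)\bigr):(b,\lambda,\mu)\in E\bigr\}.
\]
The kernel $\tau$ of $G[\Lambda]\to[B,E]$ is the equivalence relation generated by $H\cup\sigma[\Lambda]$. As $G[\Lambda]$ is finitely presented, $[B,E]$ is finitely presented if and only if $\tau$ is finitely generated.

Fix $\nu\in\Lambda$. For a finite set $L\subseteq\sigma$ put $\hat L=\{((f,\nu),(g,\nu)):(f,g)\in L\}$ and
\[
\sigma_L=\langle H^\sharp\cup L\rangle_G\subseteq\sigma,\qquad \tau_L=\langle H\cup\hat L\rangle_{G[\Lambda]}\subseteq\tau.
\]
Note that $\langle H^\sharp\rangle$ is the congruence generated by the sets $\tilde b\kappa^\ast_{\lambda\mu}$ for $(b,\lambda,\mu)\in E$. Also $\langle\hat L^\sharp\rangle=\langle L\rangle$, since row $\nu$ has a right invertible entry. By Lemma~\ref{lem:key}, $\tau_L$ is the equivalence relation generated by $H\cup\sigma_L[\Lambda]$. So $\tau$ is the directed union of the $\tau_L$, and it is finitely generated if and only if it equals some $\tau_L$.

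It remains to show that $\tau_L=\tau$ if and only if $\sigma_L=\sigma$. The `if' part is clear. Suppose that $\tau_L=\tau$. Every pair $(v,w)$ in $H\cup\sigma_L[\Lambda]$ satisfies $v_i\,\sigma_L\,w_i$ for all $i$, and hence so does every pair in $\tau_L$. If $f\,\sigma\,g$, then $((f,\nu),(g,\nu))\in\tau=\tau_L$, and so $fp_{\nu i}\,\sigma_L\,gp_{\nu i}$ for all $i$. Taking $i=i(\nu)$ and multiplying by $r_\nu$ gives $f\,\sigma_L\,g$.
\end{proof}

\begin{Lem}\label{lem:sub}
The finitely generated subacts of $[B,E]$ are the images of the acts $D[\Lambda]$, for $D$ a finitely generated subact of $B$. The image of $D[\Lambda]$ is isomorphic to $[D,E_D]$.
\end{Lem}

\begin{proof}
By \eqref{eq:R} we have $(b,\lambda)S=(bN)[\Lambda]$, which gives the first statement. If $(b,\lambda,\mu)\in E$, then $bN=bm_{\lambda\mu}N$ by Lemma~\ref{lem:rows}. So both entries of the pair \eqref{eq:glue} lie in $D[\Lambda]$ if $b\in D$, and neither does otherwise. Hence $\gamma_E$ restricts to $\gamma_{E_D}$ on $D[\Lambda]$.
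\end{proof}

\begin{Lem}\label{lem:all}
If $A$ is a finitely presented $S$-act with $A=AT$, then $A\cong[B,E]$ for some finitely generated $N$-act $B$ and some marking $E$.
\end{Lem}

\begin{proof}
Each generator of $A$ has the form $a(i,m,\lambda)$ with $a\in A$. It therefore lies in the image of the morphism $V\to A$ given by $(n,\mu)\mapsto a(i,n,\mu)$. So $A\cong G[\Lambda]/\langle H\rangle$ for a free $N$-act $G$ of finite rank, and by Lemma~\ref{lem:basic}(i) we may take $H$ finite.

Put $B=G/\langle H^\sharp\rangle$. By Lemma~\ref{lem:key}, $A\cong B[\Lambda]/\gamma$, where $\gamma$ is the equivalence relation generated by the images $((b,\lambda),(c,\mu))$ of the pairs in $H$. Each image satisfies $bp_{\lambda i}=cp_{\mu i}$ for all $i$. By Lemma~\ref{lem:rows}, the corresponding triples $(b,\lambda,\mu)$ form a marking $E$ with $\gamma=\gamma_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
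By Lemmas~\ref{lem:fp}, \ref{lem:sub} and~\ref{lem:all}, $N$ is right $P$-coherent if and only if every finitely presented $S$-act $A$ with $A=AT$ is coherent. This certainly holds if $S$ is right coherent.

Conversely, suppose that it holds. Let $\rho=\langle H\rangle_S$ with $H$ finite, and put $A=S/\rho$. If $1\rho\neq\{1\}$, then $A=AT$ and we are done. Otherwise we may assume that $H\subseteq T\times T$. A finitely generated subact $C\neq A$ is generated by the classes of finitely many elements of $T$. Choose a finite union $R$ of right ideals $R_i$ containing these elements and all entries of $H$. Each $R_i\cong V$ is finitely presented, and distinct ones meet in $\emptyset$ or $\{0\}$, so $R$ is finitely presented by Lemma~\ref{lem:basic}(iii). Moreover $R=RT$ by \eqref{eq:R}. Hence $R/\langle H\rangle_R$ is coherent. By Lemma~\ref{lem:basic}(ii) it contains a copy of $C$, and so $C$ is finitely presented.
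\end{proof}

We now turn the criterion into conditions on the individual congruences $\kappa_{\lambda\mu}$.

\begin{Def}\label{def:almost}
For a right congruence $\kappa$ on $N$ let
\[
K(\kappa)=\{u\in N:(us,1)\notin\kappa\text{ for all }s\in N\}.
\]
This is the right ideal formed by the $\kappa$-classes that do not generate $N/\kappa$. We call $\kappa$ \emph{almost finitely generated} if some finitely generated right congruence $\kappa'\subseteq\kappa$ agrees with $\kappa$ on $K(\kappa)$.
\end{Def}

\begin{Thm}\label{thm:almost}
Let $P$ satisfy \eqref{eq:R}.
\begin{romlist}
\item If every $\kappa_{\lambda\mu}$ is almost finitely generated, then $S$ is right coherent if and only if $M$ is.
\item If $S$ is right coherent and $K(\kappa_{\lambda\mu})$ is a finitely generated right ideal, then $\kappa_{\lambda\mu}$ is almost finitely generated.
\end{romlist}
\end{Thm}

\begin{proof}
(i) One implication is given by Theorem~\ref{thm:finite}. For the other, let $N$ be right coherent; we show that it is right $P$-coherent. Let $B=G/\sigma$, where $G$ is free of finite rank and $\sigma$ is generated by a finite set $L$ and the sets $\tilde b\kappa^\ast_{\lambda\mu}$ for $(b,\lambda,\mu)$ in a marking $E$. Let $D$ be a finitely generated subact of $B$, with preimage $K$ in $G$. Choose $\kappa'_{\lambda\mu}$ as in Definition~\ref{def:almost}, and define two congruences contained in $\sigma$:
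\begin{itemize}[leftmargin=7mm]
\item $\sigma_1$ is generated by $L$ and the sets $\tilde b(\kappa'_{\lambda\mu})^\ast$ for $(b,\lambda,\mu)\in E\setminus E_D$;
\item $\sigma_2$ is generated by $\sigma_1$ and the sets $\tilde b\kappa^\ast_{\lambda\mu}$ for $(b,\lambda,\mu)\in E_D$.
\end{itemize}

Suppose that $(b,\lambda,\mu)\in E\setminus E_D$, $(u,v)\in\kappa_{\lambda\mu}$ and $\tilde bu\in K$. If $(us,1)\in\kappa_{\lambda\mu}$ for some $s$, then $b=bus\in D$, which is false. So $u\in K(\kappa_{\lambda\mu})$, and the same is true of $v$. Thus $(u,v)\in\kappa'_{\lambda\mu}$ and $(\tilde bu,\tilde bv)\in\sigma_1$. Lemma~\ref{lem:restrict} now shows that $\sigma$ and $\sigma_2$ agree on $K$, so that $D\cong K/\sigma_2$.

The congruence $\sigma_1$ is finitely generated, so $G/\sigma_1$ is coherent. Choose a finitely generated subact $D_1$ of $G/\sigma_1$ that maps onto $D$ and contains $\tilde b\sigma_1$ for all $(b,\lambda,\mu)\in E_D$. Then $D_1$ is finitely presented. By Lemma~\ref{lem:basic}(ii), $K/\sigma_2$ is the quotient of $D_1$ by the congruence generated by the sets $(\tilde b\sigma_1)\kappa^\ast_{\lambda\mu}$ for $(b,\lambda,\mu)\in E_D$. Hence $D$ is finitely presented modulo $E_D$.

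(ii) Put $\kappa=\kappa_{\lambda\mu}$. The act $N/\kappa$ is finitely presented modulo $E=\{(1\kappa,\lambda,\mu)\}$. Its subact $D=K(\kappa)/\kappa$ is finitely generated and has $E_D=\emptyset$, so it is finitely presented by Theorem~\ref{thm:main}. By Lemma~\ref{lem:basic}(i), the restriction of $\kappa$ to the act $K(\kappa)$ is generated by finitely many pairs. Let $\kappa'$ be the right congruence on $N$ that they generate.
\end{proof}

If each row of $P$ has only finitely many distinct entries, then every $\kappa_{\lambda\mu}$ is finitely generated. This gives the following, of which the theorem on Brandt monoids is the case of an identity matrix.

\begin{Cor}\label{cor:values}
If every row of $P$ contains a right invertible entry and has only finitely many distinct entries, then $S$ is right coherent if and only if $M$ is.
\end{Cor}

If $M$ is a group, then $K(\kappa)\subseteq\{0\}$ for every $\kappa$, so all right congruences on $N$ are almost finitely generated. The Rees theorem \cite[Theorem 3.2.3]{Howie} and duality now answer the question raised at the start of \cite[Section 5]{DGHRZ}.

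\begin{Cor}\label{cor:c0s}
Every completely $0$-simple semigroup with an identity adjoined is both right and left coherent.
\end{Cor}

\section{Arbitrary sandwich matrices}\label{sec:arb}

We no longer assume \eqref{eq:R}. Let $U$ be the ideal of $N$ generated by the entries of $P$, so that $T\setminus T^2=I\times(N\setminus U)\times\Lambda$. The complement of $U$ also plays a part in the criterion of Ay{\i}k and Ru\v{s}kuc \cite{AR} for finite presentability of Rees matrix semigroups.

\begin{Thm}\label{thm:arb}
Let $M$ be weakly right noetherian and let $P$ be arbitrary. Then $S$ is right coherent if and only if $M$ is finitely right equated and at least one of the following holds:
\begin{enumerate}[leftmargin=10mm,itemsep=1mm,label=\textup{(\alph*)}]
\item $I$ and $T\setminus T^2$ are finite;
\item $P$ satisfies \eqref{eq:R} and every $\kappa_{\lambda\mu}$ is almost finitely generated.
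\end{enumerate}
\end{Thm}

We need two necessary conditions. Both come from the following observation; compare the use of the content of a right congruence in \cite[Section 4]{DGM}.

\begin{Lem}\label{lem:content}
Let $y$ be an element of an $S$-act such that $y\notin yT$ and $\ann(y)$ is finitely generated. Then there is a finitely generated right ideal $Q\subseteq T$ containing every $\ann(y)$-class with more than one element. Any such $Q$ lies in a finite union of the $R_i$, and $Q\setminus T^2$ is finite.
\end{Lem}

\begin{proof}
As $\{1\}$ is a class, $\ann(y)$ is generated by a finite subset of $T\times T$. Let $Q$ be generated by its entries. The last sentence holds because the $R_i$ are right ideals and $tS\subseteq\{t\}\cup T^2$ for $t\in T$.
\end{proof}

\begin{Prop}\label{prop:infinite}
Suppose that $S$ is right coherent, $I$ is infinite and \eqref{eq:R} fails. Then $M$ contains left cancellable elements $p,q$ with $pM\cap qM=\emptyset$. In particular, $M$ is not weakly right noetherian.
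\end{Prop}

\begin{proof}
Let row $\lambda$ have no right invertible entry, and put $y=(k,1,\lambda)$ for some $k\in I$. Then $y\notin yT$. By Lemma~\ref{lem:content} there are distinct $i,j\in I$ such that all the elements $(i,m,\lambda)$ and $(j,m,\lambda)$ with $m\in M$ lie in singleton $\ann(y)$-classes. Put $p=p_{\lambda i}$ and $q=p_{\lambda j}$. In the case with zero, $p\neq0$ because $y(i,1,\lambda)\neq y0$, and likewise $q\neq0$. Since $y(i,m,\lambda)=(k,pm,\lambda)$ and $y(j,m,\lambda)=(k,qm,\lambda)$, the products $pm$ and $qm$ $(m\in M)$ are all distinct. This is the first claim. The right ideals $p^nqM$ $(n\geq0)$ are then pairwise disjoint, so their union is not finitely generated.
\end{proof}

\begin{Prop}\label{prop:square}
If $S$ is right coherent and $M$ is weakly right noetherian, then $(N\setminus U)\times\Lambda$ is finite.
\end{Prop}

\begin{proof}
Suppose not, and fix $k\in I$. Clearly $N$ is weakly right noetherian. So the right ideal generated by the elements $mp_{\lambda k}$, for $(m,\lambda)\in(N\setminus U)\times\Lambda$, is generated by finitely many of them. Hence there are distinct pairs $(m,\lambda)$ and $(m',\lambda')$ in this set, and $w\in N$, with $mp_{\lambda k}=m'p_{\lambda'k}w$. Put
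\[
y=(k,m,\lambda),\quad y'=(k,m',\lambda'),\quad z=(k,mp_{\lambda k},\lambda),\quad\rho=\langle(y',z)\rangle_S .
\]
We have $y\notin T^2$, $y\neq y'$ and $z\in T^2$, so $y\notin y'S\cup zS$. Thus $y\rho=\{y\}$, and since $yT\subseteq T^2$ it follows that $y\rho\notin(y\rho)T$. For all $n\in N$ and $\mu\in\Lambda$,
\[
y(k,n,\mu)=y'(k,wn,\mu)\ \rho\ z(k,wn,\mu)=y(k,p_{\lambda k}wn,\mu).
\]
If $n\notin U$, then $(k,n,\mu)\notin T^2$, whereas $(k,p_{\lambda k}wn,\mu)\in T^2$. So infinitely many elements of $T\setminus T^2$ lie in $\ann(y\rho)$-classes with more than one element. As $\ann(y\rho)$ is finitely generated, this contradicts Lemma~\ref{lem:content}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
By Corollary~\ref{cor:wrn}, $M$ is finitely right equated if and only if it is right coherent. We first check that $V$ is finitely generated whenever $(N\setminus U)\times\Lambda$ is finite. As a right ideal, $U$ is generated by the elements $np_{\lambda i}$, and hence by finitely many of them. The corresponding elements $(n,\lambda)$ generate a subact of $V$ containing $U[\Lambda]$, and $V\setminus U[\Lambda]$ is finite.

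Let $S$ be right coherent. By Proposition~\ref{prop:square} and the previous paragraph, $V$ is finitely generated, so $M$ is right coherent by Theorem~\ref{thm:finite}. If $I$ is finite, then (a) holds by Proposition~\ref{prop:square}. If $I$ is infinite, then (b) holds by Proposition~\ref{prop:infinite} and Theorem~\ref{thm:almost}(ii).

Conversely, let $M$ be right coherent. Under (a), $V$ is finitely generated and Theorem~\ref{thm:finite} applies. Under (b), Theorem~\ref{thm:almost}(i) applies.
\end{proof}

Over a group, $T=T^2$ unless $P=0$, in which case $T^2=\{0\}$. So we obtain:

\begin{Cor}\label{cor:group}
Let $G$ be a group. Then $\mathcal{M}^0(G;I,\Lambda;P)^1$ is right coherent if and only if it is finite, or $P$ has no zero row, or $I$ is finite and $P\neq0$.
\end{Cor}

The next example shows that parts (a) and (b) of \cite[Question 5.7]{DGHRZ} have negative answers even when $T$ is regular and every entry of $P$ is a unit.

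\begin{Ex}\label{ex:rees}
Let $G$ be an abelian group that is not finitely generated. Let $M=G\cup Ge$ be its direct product with the semilattice $\{1,e\}$. Then $M$ is inverse and has only finitely many right ideals, so it is right coherent. Take $I=G$, $\Lambda=\{1,2\}$, $p_{1g}=1$ and $p_{2g}=g$.

The right congruence $\kappa_{12}$ is generated by the pairs $(1,g)$. Its classes are $G$ and $Ge$, together with $\{0\}$ in the case with zero, and $Ge\subseteq K(\kappa_{12})$. Let $\kappa'\subseteq\kappa_{12}$ be finitely generated. Its generators involve only elements of a finitely generated subgroup $G'\neq G$, so each $\kappa'$-class in $Ge$ lies in a single set $G'ge$. Hence $\kappa_{12}$ is not almost finitely generated. By Theorem~\ref{thm:arb}, neither $\mathcal{M}(M;I,\Lambda;P)^1$ nor $\mathcal{M}^0(M;I,\Lambda;P)^1$ is right coherent.
\end{Ex}

Our results also cover many monoids that are not weakly right noetherian. Suppose that any two non-empty right ideals of $M$ meet, as they do when $M$ is commutative, is inverse or has a zero. Suppose also that $T=T^2$. Then $up_{\lambda i}v=1$ for some $u,v,\lambda,i$, and $(u,\lambda)$ generates $V$. Theorems~\ref{thm:finite} and~\ref{thm:main} and Proposition~\ref{prop:infinite} therefore give:

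\begin{Cor}
Suppose that $T=T^2$ and that any two non-empty right ideals of $M$ meet. If $I$ is finite, then $S$ is right coherent if and only if $M$ is. If $I$ is infinite, then $S$ is right coherent if and only if \eqref{eq:R} holds and $N$ is right $P$-coherent.
\end{Cor}

We do not have a criterion that covers all pairs $(M,P)$.

\begin{qn}
When is $S$ right coherent if \eqref{eq:R} fails and $M$ is not weakly right noetherian? In particular, what happens for infinite $I$ when $M$ is a free monoid of rank at least two?
\end{qn}

\section{Bruck--Reilly extensions}\label{sec:br}

The following theorem extends \cite[Corollary 3.4]{DGHRZ}, which deals with groups, to all right coherent monoids.

\begin{Thm}\label{thm:br}
Let $\theta$ be an endomorphism of a monoid $M$ such that every element of $M\theta$ is right invertible in $M$. Then $\BR(M,\theta)$ is right coherent if and only if $M$ is.
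\end{Thm}

Let $M$ and $\theta$ be as in the theorem, and put $S=\BR(M,\theta)$. Identify $m\in M$ with $(0,m,0)$, and put $b=(0,1,1)$ and $c=(1,1,0)$. Then
\[
(i,m,j)=c^imb^j,\qquad bc=1,\qquad mc=c(m\theta).
\]
The right ideal $c^nS$ consists of the triples with first coordinate at least $n$, and $s\mapsto c^ns$ is an isomorphism of acts $S\to c^nS$. Since $(c^imb^j)c^{j+1}=c^{i+1}(m\theta)$ and $m\theta$ is right invertible, we have
\begin{equation}\label{eq:level}
c^{i+1}\in(c^imb^j)S.
\end{equation}
So for each non-empty proper right ideal $K$ there is a unique $n\geq0$ with $c^n\notin K$ and $c^{n+1}\in K$, and then $c^{n+1}S\subseteq K\subseteq c^nS$. We call $n$ the \emph{level} of $K$.

\begin{Lem}\label{lem:brreduce}
Let $\rho$ be a finitely generated right congruence on $S$, and let $C$ be a non-empty proper subact of $S/\rho$. Then there are a right ideal $K\supseteq cS$ and finite sets $H_1\subseteq K\times K$ and $H_2\subseteq M\times M$ such that $C$ is isomorphic to the image of $K$ in $S/\langle H_1\cup H_2\rangle$.
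\end{Lem}

\begin{proof}
Let $\rho=\langle H\rangle$ with $H$ finite. Let $J$ be the preimage of $C$ in $S$, and let $n$ be its level. Consider a pair $(u,v)\in H$ outside $J\times J$. Since $J$ is a union of $\rho$-classes, $u,v\notin J$ and $(J,u)=(J,v)$. This right ideal is proper, and it is non-empty by \eqref{eq:level}. Let $k=k(u,v)$ be its level.

We claim that $uc^k,vc^k\in c^nM$. Write $w=uc^k=c^imb^j$, so that $w\notin J$ and $wc\in J$. If $j\geq1$, then $w=wcb\in J$; hence $j=0$. From $w\notin J$ we get $i\leq n$. From $wc=c^{i+1}(m\theta)\in J$ we get $c^{i+1}\in J$, and so $i\geq n$. Thus $w\in c^nM$, and the same argument applies to $v$.

Let $\rho'$ be the congruence on $c^nS$ generated by $H\cap(J\times J)$ and the pairs $(uc^k,vc^k)$ just considered. Then $\rho'\subseteq\rho$. As $(J,u)\subseteq c^kS$ for each such pair, $\rho'$ contains $(us,vs)$ whenever $(u,v)\in H$ and $us\in J$. By Lemma~\ref{lem:restrict}, $\rho$ and $\rho'$ agree on $J$, so $C$ is isomorphic to the image of $J$ in $c^nS/\rho'$. Now apply the isomorphism $c^nS\to S$ given by $c^ns\mapsto s$.
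\end{proof}

\begin{Lem}\label{lem:brfp}
Let $M$ be right coherent, let $Y\subseteq M$ and $H_2\subseteq M\times M$ be finite, and put $\tau=\langle H_2\rangle_S$. Then the image of $YS\cup cS$ in $S/\tau$ is finitely presented.
\end{Lem}

\begin{proof}
Put $\sigma=\langle H_2\rangle_M$ and $\sigma'=\langle\{(m\theta,m'\theta):(m,m')\in H_2\}\rangle_S$. Every element of $S$ is either $hb^j$ with $h\in M$, or $cs$ with $s\in S$. Moreover $m(hb^j)=(mh)b^j$ and $m(cs)=c(m\theta)s$. It follows that $cS$ is a union of $\tau$-classes, and that
\begin{equation}\label{eq:tau}
hb^j\,\tau\,h'b^{j'}\iff j=j'\text{ and }h\,\sigma\,h',\qquad\quad cs\,\tau\,cs'\iff s\,\sigma'\,s'.
\end{equation}

Since $M$ is right coherent, the subact of $M/\sigma$ generated by the elements $y\sigma$ $(y\in Y)$ is defined by a finite set $Q$ of relations on corresponding generators $x_y$. Let $A$ be the $S$-act with generators $x_y$ $(y\in Y)$ and $z$, subject to $Q$ and the relations
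\[
x_yc=z(y\theta)\quad(y\in Y),\qquad z(m\theta)=z(m'\theta)\quad((m,m')\in H_2).
\]
All these relations hold in $S/\tau$ under $x_y\mapsto y\tau$ and $z\mapsto c\tau$. So $A$ maps onto the image of $YS\cup cS$.

We check that this map is injective. By the relations $x_yc=z(y\theta)$, each element of $A$ has the form $x_yhb^j$ or the form $zs$. Elements of different forms have different images, since $cS$ is a union of $\tau$-classes. By \eqref{eq:tau}, two elements of the first form with the same image are equal as a consequence of $Q$. Likewise, two of the second form with the same image are equal as a consequence of the relations $z(m\theta)=z(m'\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
The forward implication is in Proposition~\ref{prop:known}. Let $M$ be right coherent, and let $C$ be a finitely generated subact of $S/\rho$, where $\rho$ is finitely generated. We may assume that $C$ is non-empty and proper. Take $K,H_1,H_2$ as in Lemma~\ref{lem:brreduce}, and identify $C$ with the image of $K$.

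If $hb^j\in K$ with $h\in M$, then $h=hb^jc^j\in K$. So there is a finite set $Y\subseteq K\cap M$ such that $L=YS\cup cS$ contains all entries of $H_1$ and representatives of a generating set of $C$. As $L\subseteq K$, the image of $L$ in $S/\langle H_1\cup H_2\rangle$ is $C$. By Lemma~\ref{lem:brfp}, the image $\overline L$ of $L$ in $S/\langle H_2\rangle$ is finitely presented. By Lemma~\ref{lem:basic}(ii), $C$ is the quotient of $\overline L$ by the congruence generated by the finite image of $H_1$. Hence $C$ is finitely presented.
\end{proof}

Without the hypothesis on $\theta$, part (c) of \cite[Question 5.7]{DGHRZ} has a negative answer.

\begin{Ex}\label{ex:br}
Let $M$ be the free commutative monoid on $x,y$, which is right coherent \cite{Gould}. Define $\theta$ by $x\theta=x^2y$ and $y\theta=xy^2$, and put $S=\BR(M,\theta)$. Let $d_k=(3^k+1)/2$. By induction, $x\theta^k=x(xy)^{d_k-1}$ and $y\theta^k=y(xy)^{d_k-1}$. Since $(0,m,0)(k,h,l)=(k,(m\theta^k)h,l)$, the right ideal $J=(0,x,0)S\cap(0,y,0)S$ is
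\[
J=\{(k,m,l):m\in(xy)^{d_k}M\}.
\]
Suppose that a right multiple of $(k,m,l)\in J$ has first coordinate $k'>k$. Its middle coordinate is divisible by $m\theta^{k'-k}$, and hence by $(xy)^{3^{k'-k}d_k}$. But $3^{k'-k}d_k>d_{k'}$. So the element $(k',(xy)^{d_{k'}},0)$ of $J$ is not a right multiple of any element of $J$ with smaller first coordinate. This holds for every $k'$, so $J$ is not finitely generated. By Theorem~\ref{thm:gould}, $S$ is not even weakly right coherent.
\end{Ex}

\begin{qn}
Let $M$ be right coherent. For exactly which endomorphisms $\theta$ is $\BR(M,\theta)$ right coherent?
\end{qn}

\begin{thebibliography}{99}

\bibitem{AR} H. Ay{\i}k and N. Ru\v{s}kuc, Generators and relations of Rees matrix semigroups, \emph{Proc. Edinburgh Math. Soc.} \textbf{42} (1999), 481--495.

\bibitem{BGR} M. Brookes, V. Gould and N. Ru\v{s}kuc, Coherency properties for monoids of transformations and partitions, arXiv:2312.13665.

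\bibitem{DGHRZ} Y. Dandan, V. Gould, M. Hartmann, N. Ru\v{s}kuc and R.-E. Zenab, Coherency and constructions for monoids, \emph{Q. J. Math.} \textbf{71} (2020), 1461--1488; arXiv:1906.05515.

\bibitem{DGM} L. M. Dasar, V. Gould and C. Miller, Weakly right coherent monoids, arXiv:2411.03947.

\bibitem{Gould} V. Gould, Coherent monoids, \emph{J. Austral. Math. Soc. Ser. A} \textbf{53} (1992), 166--182.

\bibitem{GHR} V. Gould, M. Hartmann and N. Ru\v{s}kuc, Free monoids are coherent, \emph{Proc. Edinburgh Math. Soc.} \textbf{60} (2017), 127--131.

\bibitem{GJ} V. Gould and M. Johnson, Forbidden configurations for coherency, arXiv:2506.11321.

\bibitem{Howie} J. M. Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{KKM} M. Kilp, U. Knauer and A. V. Mikhalev, \emph{Monoids, Acts and Categories}, de Gruyter, 2000.

\bibitem{Wheeler} W. H. Wheeler, Model-companions and definability in existentially complete structures, \emph{Israel J. Math.} \textbf{25} (1976), 305--330.

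\bibitem{YG} D. Yang and V. Gould, Finitary conditions for graph products of monoids, arXiv:2506.10603.

\end{thebibliography}

\end{document}
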